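\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\A}{\mathbb{A}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\win}{w^{\mathrm{in}}}
\newcommand{\wout}{w^{\mathrm{out}}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator*{\argmin}{argmin}
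\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title{Convergence of staggered evolutions in phase field fracture\\ to Griffith's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the evolutions computed by alternate minimization of Ambrosio--Tortorelli energies in antiplane shear, as the internal length and the time step vanish at arbitrary relative rates. Neither global minimality nor convergence of the energies is assumed, and the crack path is not prescribed. For a straight edge crack in a specimen with no symmetry, we prove that the computed crack stays at rest up to the load given by Griffith's criterion, whichever irreversibility constraint is used. For a class of constraints of crack-set type it starts exactly at that load. If the specimen is symmetric, we prove for the same class that the computed evolution converges to Griffith's evolution up to the first discontinuity of the latter, and that it jumps at that very time. The proof rests on a linear stability estimate for straight cracks, derived from the minimality of the Bonnet--David cracktip.

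\section{Introduction}

Phase field models describe a crack by a function $z$ which is close to $0$ near the crack and close to $1$ elsewhere. In antiplane shear the basic example is the energy of Ambrosio and Tortorelli \cite{AT},
\begin{equation}\label{e.AT}
\int_\Om (z^2+\eta_\eps)|\nabla u|^2\di x+\int_\Om \eps|\nabla z|^2+\frac{(1-z)^2}{4\eps}\di x ,
\end{equation}
brought into fracture mechanics in \cite{BFM}. Its use rests on two facts. As $\eps\to0$ it $\Gamma$-converges to the sum of elastic energy and crack length. For fixed $\eps$ it is separately convex, so that equilibria can be computed by a \emph{staggered scheme}, which minimizes alternately in $u$ and in $z$. The first fact, however, concerns global minimizers, while the scheme only finds critical points. Thus $\Gamma$-convergence does not tell whether the computed cracks obey the law that the model is meant to approximate. This law is \emph{Griffith's criterion}: the energy release rate never exceeds the toughness, and it equals the toughness when the crack advances.

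Let us recall what is known. For fixed $\eps$, the limit of staggered evolutions as the time step vanishes was identified by Knees and Negri \cite{KN}, and by Almi and Negri \cite{AN} for nonlinear energies. In these works $z$ is forced to decrease at every inner iteration. A viscous scheme in which the constraint involves only the previous time step was studied in \cite{Almi}. Maggiorelli and Negri \cite{MN} showed that the limit evolutions satisfy, in the steady regime and still for fixed $\eps$, a phase field counterpart of Griffith's criterion. For $\eps\to0$, Giacomini \cite{Gia} proved that evolutions of \emph{global} minimizers converge to quasi-static evolutions in the sense of Francfort and Marigo \cite{FM}. These are not what the scheme computes, and they may jump before Griffith's criterion allows it. Babadjian and Millot \cite{BM} obtained an energy inequality in the sharp crack limit of a unilateral gradient flow. Critical points of \eqref{e.AT} converge to sharp configurations which are stationary for inner variations, provided one \emph{assumes} that the total energy \cite{BMR}, or at least its surface part \cite{BRR}, converges. Griffith's criterion has also been derived by formal asymptotics, see \cite{SM}. To our knowledge, no theorem shows that a growing crack computed by the staggered scheme converges to a crack governed by Griffith's criterion. The purpose of this paper is to prove such a theorem.

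We consider a specimen with a straight edge crack of length $\ell_0$, loaded by a boundary displacement $tg$, and we normalize the toughness to $1$. Let $t^2G(\ell)$ be the energy release rate of the straight crack of length $\ell$. Griffith's criterion predicts that the crack starts at the time $T_c=G(\ell_0)^{-1/2}$. In a symmetric specimen it then grows according to $t^2G(\ell_G(t))=1$, until a time $T_*$ at which $G$ stops decreasing and a jump must occur. We prove the following as $\eps$ and the time step vanish (see Theorems \ref{t.init} and \ref{t.prop}).
\begin{itemize}
\item[$(i)$] Before $T_c$ the computed crack does not grow, and no other crack is nucleated.
\item[$(ii)$] At every time after $T_c$ the computed surface energy exceeds $\ell_0$.
\item[$(iii)$] In a symmetric specimen, displacement, stress and surface energy converge to those of the crack of length $\ell_G(t)$, locally uniformly on $[0,T_*)$. At time $T_*$ the computed evolution jumps.
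\end{itemize}
The material is homogeneous and isotropic. The phase field is free to kink, branch or nucleate anywhere (symmetrically in $(iii)$), and the straightness of the limit crack is part of the conclusion. The results hold for general convex degradation and dissipation functions, and for every solver that reaches an equilibrium by energy descent.

The role of irreversibility should be made clear. Statement $(i)$ holds for every constraint, including those of \cite{KN,AN} and the usual one, $z_i\le z_{i-1}$. Statements $(ii)$ and $(iii)$ are proved for constraints $z_i\le\psi_i$, where the obstacle $\psi_i\geq z_{i-1}$ is non-decreasing in the direction of propagation. Examples are the monotone envelope of $z_{i-1}$, and a variant of the crack-set irreversibility of \cite{BFM,Bou} with an arbitrary threshold. We do not prove $(ii)$ and $(iii)$ for the constraint $z_i\le z_{i-1}$, which is known from computations to alter the surface energy \cite{Linse}. Nor do we treat plane elasticity, curved paths, or the evolution after the first jump.

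Let us describe the proof. The scheme decreases the energy along a continuous path, so it cannot cross an energy barrier. As in Kohn and Sternberg \cite{KS}, we need a barrier for the sharp energy. This is Theorem \ref{t.stab}: in the symmetric case, any crack which differs from the nearest straight crack by a set of small length $\lambda$ has an energy excess $Y\ge c\lambda$. We deduce it by blow-up from the minimality of the cracktip, due to Bonnet and David \cite{BD}, and from the regularity theory at crack tips \cite{DLF}. The release of energy by arbitrary small cracks was studied in \cite{CGP,CFM}, and local minimality of stable cracks without tips in \cite{BoMo}.

A barrier is not enough, since a crack that never moves satisfies the energy inequality. We therefore pass to the limit in an inner variation, without knowing that the energies converge. We show that Griffith's inequality can fail by at most $CY$. It is essential that the error is linear in $Y$, and not of order $\sqrt Y$; we obtain this from an adjoint problem. Then the crack lags behind $\ell_G$ by a time of order $Y$, the extra work done by the load is of order $Y$, and a Gronwall-type argument gives $Y=0$. The idea of propagating the convergence of the energies in time is familiar from the theory of gradient flows \cite{SS}.

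\tableofcontents

\section{Setting and statement of the main results}

\subsection{Sharp cracks and Griffith's criterion}\label{s.sharp}

Let $\Om\subset\R^2$ be a bounded Lipschitz domain. We call $\{x_2=0\}$ the \emph{axis}. We assume that $\Om$ meets the axis in $(0,L)\times\{0\}$, that $\overline\Om$ meets it in $[0,L]\times\{0\}$, and that $\Om^\pm:=\Om\cap\{\pm x_2>0\}$ are Lipschitz domains. The Dirichlet boundary $\partial_D\Om$ is a non-empty, relatively open subset of $\partial\Om$ whose closure does not meet the axis. The datum $g\in C^1(\R^2)$ satisfies $|g|\le1$. For $\ell\in(0,L)$ we set $\Gamma_\ell:=[0,\ell]\times\{0\}$, $\Om_\ell:=\Om\setminus\Gamma_\ell$, and
\[
E(\ell):=\min\Big\{\int_{\Om_\ell}|\nabla u|^2\di x:\ u\in H^1(\Om_\ell),\ u=g\text{ on }\partial_D\Om\Big\},\qquad F(t,\ell):=t^2E(\ell)+\ell .
\]
The minimizer is denoted by $u_\ell$. Throughout the paper displacements refer to the unit load, so the physical displacement at time $t$ is $tu$. The initial crack is $\Gamma_{\ell_0}$, with $\ell_0\in(0,L)$.

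We exclude stress concentrations on the outer boundary by the following assumption.
\begin{itemize}
\item[(R)] Let $w\in H^1(\Om_\ell)$ solve, near $\partial\Om$, the Laplace equation with $w=g$ or $w=0$ on $\partial_D\Om$ and homogeneous Neumann conditions on the rest of $\partial\Om_\ell$. Then, near $\partial\Om$, $w$ is $C^1$ up to the boundary in $\Om^+$ and in $\Om^-$.
\end{itemize}
By reflection, (R) holds for the usual specimens. One example is a rectangle loaded on its horizontal sides, with $g$ smooth and $\partial_1g=0$ near the corners. Another is a rectangle loaded by a smooth $g$ on two smooth holes.

We fix an interval $I=[\ell_0,\ell_1]\subset(0,L)$, and $r_0>0$ such that the discs of radius $4r_0$ centered on $I\times\{0\}$ lie in $\Om$. For $\ell\in I$ we write $\zeta:=x_1-\ell+ix_2$, $r:=|\zeta|$, and $B_s:=\{r<s\}$. The constants $c,C>0$ may change from line to line and are uniform for $\ell\in I$; for the bounds in (R) this follows from the closed graph theorem. We write $\|\cdot\|$ for the $L^2$-norm.

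We recall some classical facts (see \cite{Gri,NO}). In $B_{4r_0}$ we have
\begin{equation}\label{e.exp}
u_\ell=u^e_\ell+\Imm\big(\sqrt\zeta\,a_\ell(\zeta)\big),
\end{equation}
where $u^e_\ell$ is harmonic in the whole disc and even in $x_2$, and $a_\ell$ is holomorphic and real on the real line. By (R), $|\nabla u_\ell|\le Cr^{-1/2}$ in $\Om$. For $\phi\in C_c^\infty(\Om)$ let
\[
\Psi_s(x):=x+s\phi(x)e_1,\qquad \A_\phi:=\partial_1\phi\,\mathrm{Id}-e_1\otimes\nabla\phi-\nabla\phi\otimes e_1 .
\]
If $\phi=1$ near the tip, the energy release rate is
\begin{equation}\label{e.G}
G(\ell):=-E'(\ell)=-\int_\Om \A_\phi\nabla u_\ell\cdot\nabla u_\ell\di x=\frac\pi2\,a_\ell(0)^2 .
\end{equation}
Pulling back by $\Psi_s$ turns the problem in $\Om_{\ell+s}$ into a problem in $\Om_\ell$ whose coefficients are analytic in $s$. Hence $E$ and $G$ are analytic, and $u_\ell$ depends continuously on $\ell$. We assume $G(\ell_0)>0$ and set
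\[
T_c:=G(\ell_0)^{-1/2}.
\]

We say that the setting is \emph{symmetric} if $\Om$ and $\partial_D\Om$ are symmetric about the axis, $g$ is odd in $x_2$, and $g\ge0$, $g\not\equiv0$ on $\partial_D\Om\cap\{x_2>0\}$. Then $u_\ell$ is odd. The Harnack inequality, and the Hopf lemma in the variable $\sqrt\zeta$, give
\begin{equation}\label{e.open}
G(\ell)\ge c,\qquad u_\ell(x_1,0^+)\ge c\sqrt{\ell-x_1}\quad\text{for }0\le x_1\le\ell,\ \ell\in I .
\end{equation}
In this case we define
\[
\ell_*:=\sup\{\ell\in[\ell_0,L):\ G\text{ is strictly decreasing on }[\ell_0,\ell]\},\qquad T_*:=\sup_{\ell_0\le\ell\le\ell_*,\ \ell<L}G(\ell)^{-1/2}.
\]
The case $\ell_*=\ell_0$, $T_*=T_c$ is allowed. Following \cite{NO}, \emph{Griffith's evolution} is
\begin{equation}\label{e.lG}
\ell_G(t):=\min\{\ell\ge\ell_0:\ t^2G(\ell)\le1\}\qquad\text{for }t\in[0,T_*).
\end{equation}
It is continuous and non-decreasing. It equals $\ell_0$ for $t\le T_c$ and satisfies $t^2G(\ell_G(t))=1$ for $t\ge T_c$. If $\ell_*<L$, then $G$ is non-decreasing in a right neighborhood of $\ell_*$ by analyticity, and Griffith's criterion has no continuous solution beyond $T_*$.

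\subsection{Phase field energy and its first variation}

Let $h,f\in C^1([0,1])$ be convex, with $h(0)=0$, $h(1)=1$, $h>0$ on $(0,1]$, $f(1)=0$, $f>0$ on $[0,1)$, and $4\int_0^1\sqrt f=1$. This includes $h(z)=z^2$ together with $f(z)=\frac14(1-z)^2$ or $f(z)=\frac9{64}(1-z)$. Let $\eta_\eps,\xi_\eps>0$ satisfy $\eta_\eps/\xi_\eps\to0$ and $\xi_\eps/\eps\to0$, and let $h_\eps:=h+\eta_\eps$. We define
\[
\E_\eps(u,z):=\int_\Om h_\eps(z)|\nabla u|^2\di x,\qquad \S_\eps(z):=\int_\Om\eps|\nabla z|^2+\frac{f(z)}\eps\di x,\qquad \F_\eps(t,u,z):=t^2\E_\eps(u,z)+\S_\eps(z).
\]
The initial crack is modeled by the thin band $\Gamma^\eps:=\Om\cap\{x_1\le\ell_0+\xi_\eps,\ |x_2|\le\xi_\eps\}$. The state space is
\[
\Y_\eps:=\{(u,z)\in H^1(\Om;[-1,1])\times H^1(\Om;[0,1]):\ (u,z)=(g,1)\text{ on }\partial_D\Om,\ z=0\text{ in }\Gamma^\eps\},
\]
with the strong topology. The bound on $u$ is harmless, since minimizers in $u$ satisfy it by truncation. A state is \emph{symmetric} if $u$ is odd and $z$ is even in $x_2$.

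The derivative of $s\mapsto\F_\eps(t,u\circ\Psi_s^{-1},z\circ\Psi_s^{-1})$ at $s=0$ is
\begin{equation}\label{e.dF}
\delta\F_\eps(t,u,z)[\phi]:=\int_\Om t^2h_\eps(z)\,\A_\phi\nabla u\cdot\nabla u+\eps\,\A_\phi\nabla z\cdot\nabla z+\frac{f(z)}\eps\,\partial_1\phi\di x .
\end{equation}

\subsection{Time-discrete evolutions and their sharp crack limit}

Let $\tau>0$ and $t_i:=i\tau$. We start from $(u_0,z_0)\in\Y_\eps$, where $u_0$ minimizes $\E_\eps(\cdot,z_0)$. Given $(u_{i-1},z_{i-1})$, we choose a Borel obstacle $\psi_i\ge z_{i-1}$ and set $z^0:=z_{i-1}$. For $j\ge0$ we define, minimizing within $\Y_\eps$,
\begin{equation}\label{e.scheme}
u^j:=\argmin_u\E_\eps(u,z^j),\qquad z^{j+1}:=\argmin_z\{\F_\eps(t_i,u^j,z):\ z\le\psi_i\}.
\end{equation}
Then $(u_i,z_i)$ is any cluster point of $(u^j,z^j)$. We call this a \emph{staggered evolution}. The choice $\psi_i=z_{i-1}$ gives the usual damage irreversibility. We also allow the variant of \cite{KN,AN}, in which $\psi_i$ is replaced by $z^j$ in \eqref{e.scheme}.

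An obstacle is \emph{monotone} if it is non-decreasing in $x_1$ on every horizontal line. To give examples, let $\hat z(x_1,x_2)$ be the essential supremum of $z(s,x_2)$ over $s\le x_1$. The following obstacles are monotone:
\begin{itemize}
\item the envelope $\psi_i=\hat z_{i-1}$;
\item for a threshold $\alpha\in(0,1)$, the function equal to $\alpha$ on the \emph{crack set} $\{\hat z_{i-1}\le\alpha\}$ and to $1$ elsewhere (the crack sets then increase with $i$);
\item $\psi_i\equiv1$, for which only the initial crack is irreversible.
\end{itemize}
We shall use only three properties of the scheme.

\begin{definition}
A sequence $y_i=(u_i,z_i)\in\Y_\eps$, $i\ge0$, is a \emph{descent evolution} if
\begin{itemize}
\item[(D1)] $u_i$ minimizes $\E_\eps(\cdot,z_i)$ for every $i\ge0$;
\item[(D2)] for every $i\geq1$, $y_i$ and $y_{i-1}$ belong to the same connected component of the set $\{y\in\Y_\eps:\F_\eps(t_i,y)\le\F_\eps(t_i,y_{i-1})\}$.
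\end{itemize}
It is \emph{symmetric} if (D2) holds within the symmetric states. It is \emph{forward stationary} if
\begin{itemize}
\item[(D3)] $\delta\F_\eps(t_i,y_i)[\phi]\ge0$ for every $i\ge1$ and every non-negative $\phi\in C_c^\infty(\Om)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p.scheme}
Staggered evolutions exist and are descent evolutions. They are forward stationary if the obstacles $\psi_i$ are monotone. In the symmetric setting they are symmetric if $z_0$ and the obstacles are even in $x_2$.
\end{proposition}

From now on we consider a sequence of descent evolutions with parameters $\eps=\eps_k\to0$ and $\tau=\tau_k\to0$, and we usually omit the index $k$. No relation between $\eps_k$ and $\tau_k$ is required. On the initial data we only assume
\begin{equation}\label{e.data}
\S_\eps(z_0)\to\ell_0 ,
\end{equation}
which holds for the optimal profile around $\Gamma^\eps$. We say that the evolutions \emph{converge on $[0,T]$ to the crack of length $\ell(t)$} if
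\begin{equation}\label{e.conv}
\max_{t_i\le T}\Big(\|u_i-u_{\ell(t_i)}\|+\big\|\sqrt{h_\eps(z_i)}\,\nabla u_i-\nabla u_{\ell(t_i)}\big\|+|\S_\eps(z_i)-\ell(t_i)|\Big)\to0 .
\end{equation}

\begin{theorem}[Initiation]\label{t.init}
Assume \eqref{e.data}.
\begin{itemize}
\item[$(a)$] For every $T<T_c$ the evolutions converge on $[0,T]$ to the crack of constant length $\ell_0$.
\item[$(b)$] If they are forward stationary and $T_c<T'<T$, then
$\displaystyle\liminf_{k\to\infty}\min_{T'\le t_i\le T}\S_\eps(z_i)>\ell_0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Propagation]\label{t.prop}
In the symmetric setting, assume \eqref{e.data} and let the evolutions be symmetric and forward stationary.
\begin{itemize}
\item[$(a)$] For every $T<T_*$ they converge on $[0,T]$ to the crack of length $\ell_G(t)$.
\item[$(b)$] If $\ell_*<L$, they jump at $T_*$: there exists $d>0$ such that
\[
\liminf_{k\to\infty}\max_{|t_i-T_*|\le\beta}\|u_i-u_{\ell_*}\|\ge d\qquad\text{for every }\beta>0 .
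\]
\end{itemize}
\end{theorem}

Both theorems are proved in Section \ref{s.proof}. By Proposition \ref{p.scheme}, Theorem \ref{t.init}$(a)$ applies to every staggered evolution, and the other statements apply to staggered evolutions with monotone obstacles.

\begin{remark}
The whole sequence converges, whichever cluster points are selected in \eqref{e.scheme}. Moreover, \eqref{e.conv} and \eqref{e.liminf} below imply that the density of $\S_\eps(z_i)$ converges to $\HH\res\Gamma_{\ell_G(t)}$ in the sense of measures when $t_i\to t<T_*$.
\end{remark}

\section{Lemmata}

We use the standard notation for $SBV$ functions \cite{AFP}. In particular $\nabla v$ is the approximate gradient and $J_v$ is the jump set. Inclusions between cracks are understood up to $\HH$-null sets.

\subsection{Properties of the staggered scheme}

\begin{proof}[Proof of Proposition \ref{p.scheme}]
Fix $i$ and write $\F:=\F_\eps(t_i,\cdot,\cdot)$. Both problems in \eqref{e.scheme} are strictly convex. They have unique solutions, which inherit the symmetry of the data. By convexity, $\F$ does not increase along the polygonal path through $(u^0,z^0)=y_{i-1}$, $(u^0,z^1)$, $(u^1,z^1),\dots$ Let $\F_\infty$ be its limit.

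Along a subsequence, $z^j\rightharpoonup z$ in $H^1$ and almost everywhere. The coefficients $h_\eps(z^j)$ are uniformly elliptic, so $u^j$ converges strongly in $H^1$ to the minimizer $u$ of $\E_\eps(\cdot,z)$. For every admissible $\tilde z\le\psi_i$ we have
\[
\F(u,z)\le\F_\infty\le\F(u^j,z^{j+1})\le\F(u^j,\tilde z)\to\F(u,\tilde z).
\]
In the variant of \cite{KN,AN} the same holds for $\tilde z\le z$. Taking $\tilde z=z$ gives $\F(u,z)=\F_\infty$, hence $z^j\to z$ strongly in $H^1$. So cluster points exist, and each of them is a separate minimizer lying in the closure of the path. This proves (D1) and (D2).

Let now $\psi_i$ be monotone and $\phi\ge0$. For small $s>0$ set $u_s:=u\circ\Psi_s^{-1}$ and $z_s:=z\circ\Psi_s^{-1}$. Since $\Psi_s^{-1}$ moves points to the left, $z_s\le\psi_i$ and $z_s=0$ in $\Gamma^\eps$. By separate minimality,
\begin{align*}
\F(u_s,z_s)-\F(u,z)&=[\F(u_s,z)-\F(u,z)]+[\F(u,z_s)-\F(u,z)]+t_i^2\,J_s\ \ge\ t_i^2J_s,\\
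J_s&:=\int_\Om(h(z_s)-h(z))(|\nabla u_s|^2-|\nabla u|^2)\di x .
\end{align*}
In two dimensions $h_\eps(z)\in H^1$ has vanishing mean oscillation, so $\nabla u\in L^4_{\rm loc}(\Om)$ by \cite{DiF}. Hence the second factor in $J_s$ tends to $0$ in $L^2$, while the first is $O(s)$ in $L^2$. Thus $J_s=o(s)$, and (D3) follows.
\end{proof}

The thin initial crack gives an upper bound on the elastic energy. Testing (D1) with the function $u_{\ell_0}\min\{1,\mathrm{dist}(\cdot,\Gamma_{\ell_0})/\xi_\eps\}$ we get, for every $i$,
\begin{equation}\label{e.upper}
\E_\eps(y_i)\le(1+\eta_\eps)E(\ell_0)+C\eta_\eps/\xi_\eps=E(\ell_0)+o(1).
\end{equation}
Moreover, (D2) gives
\begin{equation}\label{e.work}
\F_\eps(t_i,y_i)\le\F_\eps(t_i,y_{i-1})=\F_\eps(t_{i-1},y_{i-1})+(t_i^2-t_{i-1}^2)\,\E_\eps(y_{i-1}).
\end{equation}

\subsection{Work of an equilibrated stress on small cracks}

Let $\ell\in I$ and $\lambda>0$. A function $w\in SBV(\Om)\cap L^\infty(\Om)$ with $\nabla w\in L^2$ is a \emph{$\lambda$-perturbation} if
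\[
\HH(N_w)\le\lambda,\qquad\text{where }N_w:=(J_w\setminus\Gamma_\ell)\cup\{x\in\partial_D\Om:\ w(x)\ne0\}.
\]
We then set $e:=\|\nabla w\|+\sqrt\lambda$. The Sobolev--Poincar\'e inequality in $BV(\Om_\ell)$ gives
\begin{equation}\label{e.poinc}
\|w\|\le C(\|\nabla w\|+\lambda\|w\|_{L^\infty}).
\end{equation}

\begin{lemma}\label{l.level}
Let $w$ be a $\lambda$-perturbation. Let either $O=B_s\setminus\Gamma_\ell$ with $s\le r_0$ and $b$ a median of $w$ in $O$, or $O=\Om_\ell$, $s=r_0$ and $b=0$. Then for every $M\ge e$
\[
\big|\{x\in O:\ |w-b|\ge M\}\big|^{1/2}\le C\big(\lambda+s\,(e/M)^4\big).
\]
\end{lemma}

\begin{proof}
For $n\ge1$ let $\varphi_n:=\min\{(w-b)_+/M,1\}^n$, and let $\varphi_0:=1$. The function $\varphi_n$ vanishes on half of $O$ in the first case, and on $\partial_D\Om\setminus N_w$ in the second. The Sobolev--Poincar\'e inequality in $BV(O)$, which is scale invariant for slit discs, yields
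\[
\|\varphi_n\|_{L^2(O)}\le C\lambda+\frac{Cn}M\int_O\varphi_{n-1}|\nabla w|\di x\le C\lambda+Cn\,\frac eM\,\|\varphi_{n-1}\|_{L^2(O)} .
\]
We apply this for $n=1,\dots,4$, and argue in the same way for $(w-b)_-$.
\end{proof}

A vector field $\sigma$ is an \emph{equilibrated stress} if it is continuous up to the boundary in $\Om^+$ and in $\Om^-$ except at the tip, it is continuous in $\Om_\ell$, $|\sigma|\le Cr^{-1/2}$, and
\[
\int_\Om\sigma\cdot\nabla\varphi\di x=0\qquad\text{for all }\varphi\in H^1(\Om_\ell)\text{ with }\varphi=0\text{ on }\partial_D\Om .
\]
An example is $\sigma=\nabla u_\ell$. The next lemma shows that the work of $\sigma$ on a $\lambda$-perturbation is done near the tip.

\begin{lemma}\label{l.split}
There exists $R_0>2$ with the following property. Let $w$ be a $\lambda$-perturbation, $R\ge R_0$, and $R^2\lambda\le r_0/2$. Then there exist $\rho\in(R\lambda,R^2\lambda)$ and a decomposition $w=\win+\wout$ into bounded functions, odd if $w$ is odd, such that $\wout$ is constant in $B_\rho$, $\win$ vanishes outside $B_{2\rho}$, $J_{\win}\subset B_\rho\cup\Gamma_\ell$, and
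\begin{equation}\label{e.split}
\int_{\Om\setminus B_\rho}|\nabla\win|^2\di x\le\frac{Ce^2}{\log R},\qquad \Big|\int_\Om\sigma\cdot\nabla\wout\di x\Big|\le CR^{-1/4}\sqrt\lambda\,e
\end{equation}
for every equilibrated stress $\sigma$. In particular, if $\lambda\le r_0/(2R_0^2)$,
\begin{equation}\label{e.lin}
\Big|\int_\Om\sigma\cdot\nabla w\di x\Big|\le C\sqrt\lambda\,e\le C(\lambda+\|\nabla w\|^2).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: the decomposition.} The radii $\rho$ for which $\partial B_\rho$ meets $N_w$ form a set of measure at most $\lambda$. Averaging with respect to $\mathrm d\rho/\rho$, we find $\rho\in(R\lambda,R^2\lambda)$ such that $w$ has no jump across $\partial B_\rho$, it restricts to an $H^1$ function on $\partial B_\rho\setminus\Gamma_\ell$, and
\[
\rho\int_{\partial B_\rho}|\nabla w|^2\di\HH\le\frac{Ce^2}{\log R}.
\]
Let $b_0$ be the value of this restriction at $(\ell+\rho,0)$; it is zero if $w$ is odd. In polar coordinates $(r,\vartheta)$ we set $\win:=w-b_0$ in $B_\rho$ and $\win:=(2-r/\rho)_+(w(\rho,\vartheta)-b_0)$ outside $B_\rho$. The first estimate in \eqref{e.split} follows. The function $\wout:=w-\win$ is a $\lambda$-perturbation, it equals $b_0$ in $B_\rho$, and $\|\nabla\wout\|\le Ce$. To prove the second estimate we may therefore assume that $w=\wout$.

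{\bf Step 2: a radial approximation.} Let $s_j:=2^j\rho$, and let $J\ge0$ be such that $r_0/2<s_J\le r_0$. For $j\le J$ let $b_j$ be a median of $w$ in $B_{s_j}\setminus\Gamma_\ell$, and let $b_{J+1}:=0$. Apply Lemma \ref{l.level} with $M=C_1e$. If $C_1$ and $R_0$ are large, the sets $\{|w-b_j|<M\}$ and $\{|w-b_{j+1}|<M\}$ intersect in $B_{s_j}$. Hence $|b_j-b_{j+1}|\le Ce$.

Let $b(r)$ be the piecewise affine interpolation of the values $b(s_j)=b_j$, extended as a constant for $r\le\rho$ and for $r\ge s_{J+1}$. Then $|\nabla b|\le Ce/r$, $\int_\Om\sigma\cdot\nabla b\di x=0$, and $w-b=0$ in $B_\rho$. We put
\[
M(x):=e\,(r/\lambda)^{1/4},\qquad A:=\{|w-b|>M\}\subset\Om\setminus B_\rho .
\]
On $\{s_j\le r<s_{j+1}\}$ for $j<J$, and on $\{r\ge s_J\}$ for $j=J$, we have $|b-b_{j+1}|\le Ce\le M/2$ if $R_0$ is large. By Lemma \ref{l.level}, $A$ meets each of these regions in a set of area at most $C\lambda^2$. Summing over $j$,
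\begin{equation}\label{e.A}
\int_A|\sigma|^2\di x\le C\lambda^2/\rho,\qquad\int_A|\nabla M|^2+|\nabla b|^2\di x\le Ce^2 .
\end{equation}

{\bf Step 3: truncation.} Let $w_1$ be the truncation of $w-b$ between $-M$ and $M$. It vanishes in $B_\rho$, and $N_{w_1}\subset N_w$. The Gauss--Green formula gives
\[
\Big|\int_\Om\sigma\cdot\nabla w_1\di x\Big|\le2\lambda\sup_{r\ge\rho}M|\sigma|\le C(\lambda/\rho)^{1/4}\sqrt\lambda\,e .
\]
The gradient of $w-b-w_1$ vanishes outside $A$. By \eqref{e.A}, its product with $\sigma$ has integral at most $C(\lambda/\rho)^{1/2}\sqrt\lambda\,e$ in absolute value. This proves \eqref{e.split}.

Finally, \eqref{e.lin} follows by taking $R=R_0$, since then $\|\sigma\|_{L^2(B_{2\rho})}\le C\sqrt\lambda$.
\end{proof}

\subsection{Symmetric cracks}

In the symmetric case a crack which leaves the axis is paid for twice. We use this through an elementary observation: for non-negative numbers $p,n,q$,
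\begin{equation}\label{e.third}
n\le\tfrac12p+q\qquad\Longrightarrow\qquad p-n\ge\tfrac13(p+n)-\tfrac43q .
\end{equation}

\begin{lemma}\label{l.slice}
Let $O$ be a bounded symmetric open set. Let $v_k,v\in SBV(O)$ be odd, with $v_k\to v$ in $L^1$ and $\nabla v_k$ bounded in $L^2$. Let $K_k\supset J_{v_k}$ be symmetric Borel sets of finite length, and let $\Sigma\subset J_v$ be a segment of the axis. Then
\[
\liminf_{k\to\infty}\Big(\HH(K_k)-\tfrac13\HH(K_k\triangle\Sigma)\Big)\ge\HH(\Sigma).
\]
\end{lemma}

\begin{proof}
Let $Z_k$ be the set of points of $\Sigma$ whose vertical line misses $K_k$. The vertical line through any other point of $\Sigma\setminus K_k$ contains two points of $K_k\setminus\Sigma$. Thus $\HH(\Sigma\setminus K_k)\le\frac12\HH(K_k\setminus\Sigma)+\HH(Z_k)$, and by \eqref{e.third} it suffices to show that $\HH(Z_k)\to0$. For this we may assume that $\Sigma$ is a compact subset of $O$.

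On almost every vertical line through $Z_k$, the function $v_k$ is of class $H^1$ and vanishes on the axis. Therefore, for small $s>0$,
\[
\int_{Z_k}\frac1s\int_0^s|v_k|\di x_2\di x_1\le C\sqrt s .
\]
We let $k\to\infty$ and then $s\to0$, and obtain $\int_{Z_k}|v(x_1,0^+)|\di x_1\to0$. Since $v(x_1,0^+)\ne0$ almost everywhere on $\Sigma$, the conclusion follows.
\end{proof}

\section{Stability of straight cracks}

\subsection{Almost minimal perturbations of the cracktip}

In this subsection discs are centered at the origin. Let $\Sigma_p:=(-\infty,p]\times\{0\}$ and $U:=\sqrt{2/\pi}\,\Imm\sqrt{x_1+ix_2}$. A \emph{compact perturbation} of the cracktip $(U,\Sigma_0)$ is a pair $(V,H)$ which coincides with $(U,\Sigma_0)$ outside some disc $B$, where $V\in SBV_{\rm loc}(\R^2)\cap L^\infty_{\rm loc}(\R^2)$ and $H\supset J_V$ is a Borel set. Its excess is
\[
\Q(V,H):=\int_B|\nabla V|^2-|\nabla U|^2\di x+\HH(H\cap B)-\HH(\Sigma_0\cap B).
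\]
We use two known results on the Mumford--Shah functional $\int|\nabla V|^2\di x+\HH(J_V)$. The equivalence of its classical and $SBV$ formulations is discussed in \cite[Section 2.1.3]{DLF}.
\begin{itemize}
\item[(MS1)] The cracktip is a global minimizer, that is, $\Q\ge0$ for all compact perturbations (Bonnet and David \cite{BD}; see \cite{DDF} for a shorter proof).
\item[(MS2)] Let $V$ be a local minimizer in $\R^2$ and $H:=\overline{J_V}$. Then $\HH(H\setminus J_V)=0$, and the length of $H$ in any disc of radius $s$ centered on $H$ is at least $c_0s$ \cite{DGCL}. Moreover, if $H\cap B_{2s}$ is within Hausdorff distance $\eps_0s$ of a radius, then $H\cap B_s$ is a simple $C^1$ arc with exactly one endpoint in $B_s$ \cite[Theorem 1.3.3]{DLF}. Here $c_0,\eps_0>0$ are universal constants.
\end{itemize}

\begin{lemma}\label{l.rigid}
Let $(V_k,H_k)$ be compact perturbations with $V_k$ odd and $H_k$ symmetric. Assume that
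\[
\Q(V_k,H_k)\to0,\qquad\HH(H_k\triangle\Sigma_0)\le2,\qquad\|\nabla(V_k-U)\|_{L^2(\R^2)}\le C .
\]
Then there exists $p\in\R$ such that, up to a subsequence, $\HH((H_k\triangle\Sigma_p)\cap B_s)\to0$ for every $s>0$.
\end{lemma}

\begin{proof}
{\bf Step 1: compactness.} For every $j\ge2$ there is a circle with radius in $(2^j,2^{j+1})$ which misses $H_k\setminus\Sigma_0$ and on which the integral of $|\nabla(V_k-U)|^2$ is at most $C2^{-j}$. As $V_k-U$ is odd, $|V_k|\le C_02^{j/2}$ on this circle, where $C_0\ge2$ is independent of $j$ and $k$. We truncate $V_k$ at the levels $\pm C_02^{j/2}$ in the region between the circles of indices $j-1$ and $j$ (inside the first circle if $j=2$). This creates no jumps, does not affect $U$, and does not increase $\Q$. By (MS1) we still have $\Q(V_k,H_k)\to0$, and now $V_k$ is bounded in $L^\infty_{\rm loc}$.

By Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP}, up to a subsequence $V_k\to V$ in $L^2_{\rm loc}$, with $V\in SBV_{\rm loc}(\R^2)$ odd, and
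\[
|\nabla V_k|^2\di x+\HH\res H_k\stackrel*\rightharpoonup m\ge m_V,\qquad\text{where }m_V:=|\nabla V|^2\di x+\HH\res J_V .
\]

{\bf Step 2: minimality.} Let $m(\partial B_s)=0$, and let $W\in SBV_{\rm loc}\cap L^\infty_{\rm loc}$ coincide with $V$ outside $B_s$. Let $\varphi$ be a cut-off function equal to $1$ in $B_s$ and supported in $B_{s+\delta}$. The pair
\[
\big(\varphi W+(1-\varphi)V_k,\ (J_W\cap B_{s+\delta})\cup(H_k\setminus B_s)\big)
\]
is a compact perturbation. By (MS1) its excess is at least $\Q(V_k,H_k)-o(1)$. Since $V_k\to W$ in $L^2(B_{s+\delta}\setminus B_s)$, letting $k\to\infty$ gives
\[
m(B_s)\le m_W(B_s)+C\,m(\overline{B}_{s+\delta}\setminus B_s).
\]
As $\delta\to0$ we get $m(B_s)\le m_W(B_s)$. Hence $V$ is a local minimizer and, taking $W=V$, we have $m=m_V$. The two terms of the energy are separately lower semicontinuous, so $\HH\res H_k\stackrel*\rightharpoonup\HH\res J_V$. In particular $\HH(J_V\triangle\Sigma_0)\le2$.

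{\bf Step 3: identification.} Let $H:=\overline{J_V}$. By the last bound and the density estimate in (MS2), $H$ and $\Sigma_0$ are at finite Hausdorff distance. By (MS2), for all large $s$ the set $H\cap B_s$ is then a simple $C^1$ arc with one endpoint in $B_s$. The reflection about the axis maps this arc onto itself, fixes the endpoint and preserves arc length. Therefore it fixes every point of the arc, and $H=\Sigma_p$ for some $p$.

In every disc we have $\HH(H_k\cap B_s)\to\HH(\Sigma_p\cap B_s)$. We conclude by Lemma \ref{l.slice} with $O=B_s$.
\end{proof}

\subsection{The stability estimate}

A pair $(v,K)$ is \emph{admissible} if $v\in SBV(\Om)$, $|v|\le1$, $\nabla v\in L^2$, and $K\subset\overline\Om$ is a Borel set of finite length which contains $\Gamma_{\ell_0}$, $J_v$, and $\{x\in\partial_D\Om:v\ne g\}$. It is \emph{symmetric} if $v$ is odd and $K$ is symmetric. For $\ell\in I$ we set
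\begin{equation}\label{e.R}
\begin{gathered}
w:=v-u_\ell,\qquad\lambda:=\HH(K\triangle\Gamma_\ell),\\
\RR:=\|\nabla v\|^2-E(\ell)+G(\ell)\big(\HH(K)-\ell\big).
\end{gathered}
\end{equation}
We say that $\ell$ is \emph{optimal} for $K$ if it minimizes $\HH(K\triangle\Gamma_\ell)$ in $[0,L]$. An optimal $\ell$ exists, and $\ell\ge\ell_0$ because $K\supset\Gamma_{\ell_0}$.

\begin{theorem}\label{t.stab}
There exists $\lambda_0>0$ such that the following holds for admissible pairs with $\lambda\le\lambda_0$.
\begin{itemize}
\item[$(a)$] If $\ell=\ell_0$, then $\RR\ge-C\lambda/|\log\lambda|$.
\item[$(b)$] If the setting and the pair are symmetric, and $\ell\in I$ is optimal for $K$, then $\RR\ge c\,(\lambda+\|\nabla w\|^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
We write $u$ and $G$ for $u_\ell$ and $G(\ell)$, and set $N^+:=K\setminus\Gamma_\ell$, $N^-:=\Gamma_\ell\setminus K$, $N:=N^+\cup N^-$. If $\lambda=0$ then $\RR=\|\nabla w\|^2$, so we assume $\lambda>0$. The function $w$ is a $\lambda$-perturbation, and \eqref{e.lin} gives
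\begin{equation}\label{e.crude}
\RR=\|\nabla w\|^2+2\int_\Om\nabla u\cdot\nabla w\di x+G\big(\HH(N^+)-\HH(N^-)\big)\ge\tfrac12\|\nabla w\|^2-C\lambda .
\end{equation}
Hence in $(b)$ it is enough to prove $\RR\ge c\lambda$. In both cases we may assume $\RR\le\lambda$, so that $e^2\le C\lambda$. Let $R$ be large and $R^2\lambda$ small, and let $\rho$, $\win$, $\wout$ be given by Lemma \ref{l.split}.

{\bf Step 1: closing the crack far from the tip does not pay.} We claim that
\begin{equation}\label{e.far}
\HH(N^+\setminus B_\rho)-\HH(N^-\setminus B_\rho)\ge\tfrac13\HH(N\setminus B_\rho)-C\lambda R^{-1/2}.
\end{equation}
In case $(a)$ the set $N^-$ is empty and there is nothing to prove. In case $(b)$ let $Z$ be the set of points of $N^-\setminus B_\rho$ whose vertical line misses $K$. The vertical line through any other point of $N^-\setminus B_\rho$ contains two points of $N^+\setminus B_\rho$. By \eqref{e.third} it suffices to show that $\HH(Z)\le C\lambda R^{-1/2}$.

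Let $x=(\ell-d,0)\in Z$, so that $d\ge\rho\ge R\lambda$ and $x_1\ge\ell_0$. The vertical segment of length $\sqrt{\lambda d}$ above $x$ lies in $\Om$. For almost every such $x$, the function $w$ is of class $H^1$ on this segment and $v(x)=0$. By \eqref{e.open}, $|w(x_1,0^+)|\ge2c_1\sqrt d$ for a fixed $c_1>0$. There are two possibilities.

The first is that $|w|<c_1\sqrt d$ somewhere on the segment. Then the integral of $|\partial_2w|^2$ on the segment is at least $c_1^2\sqrt{d/\lambda}\ge c_1^2\sqrt R$. These points $x$ have total length at most $Ce^2R^{-1/2}\le C\lambda R^{-1/2}$.

The second is that $|w|\ge c_1\sqrt d$ on the whole segment. Consider such points with $s/4\le d\le s/2$, where $s\le r_0$. Their segments lie in $B_s$, and for large $R$ we have $c_1\sqrt d\ge e(s/\lambda)^{1/4}$. Since $w$ is odd, $0$ is a median. By Lemma \ref{l.level} the segments cover an area of at most $C\lambda^2$, so the points have length at most $C\lambda^2/\sqrt{\lambda s}$. The range $d\ge r_0/2$ is treated in the same way, with $O=\Om_\ell$ and $s=r_0$. Summing over dyadic values $s\ge\rho$ gives at most $C\lambda^{3/2}\rho^{-1/2}\le C\lambda R^{-1/2}$. This proves \eqref{e.far}.

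{\bf Step 2: comparison with the cracktip.} Changing signs if necessary, we may assume $a_\ell(0)>0$. The map $\chi(\zeta):=\zeta\,a_\ell(\zeta)^2/a_\ell(0)^2$ is conformal near the tip, commutes with conjugation, and satisfies $\chi'=1+O(r)$. By \eqref{e.exp} and \eqref{e.G},
\[
u-u^e_\ell=\sqrt G\;U\circ\chi .
\]
We define a compact perturbation of the cracktip by
\[
V(x):=U(x)+\frac{\win(\chi^{-1}(\lambda x))}{\sqrt{G\lambda}},\qquad H:=\lambda^{-1}\chi(K\cap B_\rho)\cup\big(\Sigma_0\setminus\lambda^{-1}\chi(B_\rho)\big),
\]
with $V:=U$ outside $\lambda^{-1}\chi(B_{2\rho})$. Indeed $J_V\subset H$, because in $B_\rho$ the function $u-u_\ell^e+\win$ differs from $v$ by a smooth function. The Dirichlet integral is conformally invariant, so
\[
G\lambda\,\Q(V,H)=\|\nabla\win\|^2+2\int_\Om\nabla(u-u^e_\ell)\cdot\nabla\win\di x+G\Big(\HH(\chi(N^+\cap B_\rho))-\HH(\chi(N^-\cap B_\rho))\Big).
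\]
Dropping $u^e_\ell$ changes the right-hand side by at most $C\rho\sqrt\lambda$, and dropping $\chi$ changes it by at most $C\rho\lambda$. We compare with the identity in \eqref{e.crude} and use \eqref{e.split}, \eqref{e.far} and $\rho\le R^2\lambda$. The result is
\begin{equation}\label{e.key}
\frac{\RR}{G\lambda}\ge\Q(V,H)+\frac{\HH(N\setminus B_\rho)}{3\lambda}-\frac C{\log R}-CR^2\sqrt\lambda .
\end{equation}
Since $\Q\ge0$, the choice $R=\lambda^{-1/8}$ proves $(a)$.

{\bf Step 3: proof of $(b)$.} Suppose that there are symmetric pairs $(v_k,K_k)$, with optimal $\ell_k\in I$, such that $\lambda_k\to0$ and $\RR_k\le\lambda_k/k$. Using \eqref{e.key} with a large fixed $R=R_1$, we find for large $k$
\begin{equation}\label{e.tight}
\HH(N_k\setminus B_{R_1^2\lambda_k})\le\tfrac12\lambda_k .
\end{equation}
Using instead $R=\lambda_k^{-1/8}$, we obtain pairs $(V_k,H_k)$ with $\Q(V_k,H_k)\to0$, which satisfy all the hypotheses of Lemma \ref{l.rigid}. Let $p$ be given by that lemma, and let $\ell_k':=\ell_k+\chi_k^{-1}(\lambda_kp)$. Scaling back, for every fixed $s$ we have along a subsequence
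\[
\HH\big((K_k\triangle\Gamma_{\ell_k'})\cap B_{s\lambda_k}\big)=o(\lambda_k).
\]
For $s>R_1^2+|p|+1$ the sets $K_k\triangle\Gamma_{\ell_k'}$ and $N_k$ coincide outside $B_{s\lambda_k}$. By \eqref{e.tight}, $\HH(K_k\triangle\Gamma_{\ell_k'})\le\frac12\lambda_k+o(\lambda_k)$. This contradicts the optimality of $\ell_k$.
\end{proof}

\section{Proof of the convergence results}\label{s.proof}

\subsection{Limit states}

Let $\eps\to0$ along a sequence, and let $(u_\eps,z_\eps)\in\Y_\eps$ have bounded $\E_\eps+\S_\eps$. Consider the measures
\[
\mu_\eps:=\Big(\eps|\nabla z_\eps|^2+\frac{f(z_\eps)}\eps\Big)\di x,\qquad\mu'_\eps:=\Big(\eps|\partial_2z_\eps|^2+\frac{f(z_\eps)}\eps\Big)\di x .
\]
We recall the compactness theorem and the lower bound for Ambrosio--Tortorelli energies (\cite{AT}, \cite[Chapter 4]{Bra}; see also \cite{BRR}). Up to a subsequence, $u_\eps\to v$ and $z_\eps\to1$ in $L^2$, with $v\in SBV(\Om)$, and $\sqrt{h_\eps(z_\eps)}\nabla u_\eps\rightharpoonup\nabla v$ in $L^2$. We may also assume that $\E_\eps\to\bar E$ and $\S_\eps\to\bar S$, and that $\mu_\eps\to\mu$ and $\mu_\eps'\to\mu'$ weakly$^*$ on $\overline\Om$. Setting $K:=\Gamma_{\ell_0}\cup J_v\cup\{x\in\partial_D\Om:v\ne g\}$, we have
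\begin{equation}\label{e.liminf}
\mu\ge\HH\res K,\qquad\mu\geq\mu'\ge\HH\res(K\cap\{x_2=0\}).
\end{equation}
The bound on $\mu'$ is the usual slicing argument, restricted to vertical lines. On $\Gamma_{\ell_0}$ both bounds follow from the Modica--Mortola inequality, since $z_\eps=0$ there. On $\partial_D\Om$ one first extends the state locally by $(g,1)$.

We call $(v,K,\bar E,\bar S)$ a \emph{limit state}. The pair $(v,K)$ is admissible, and it is symmetric if the states are. Given $\ell\in I$, with $w$ and $\lambda$ as in \eqref{e.R}, we measure the deviation from the straight crack by
\[
D:=\lambda+\|\nabla w\|^2+\big(\bar E-\|\nabla v\|^2\big)+\big(\bar S-\HH(K)\big).
\]
All four terms are non-negative. The third one is the limit of $\|\sqrt{h_\eps(z_\eps)}\nabla u_\eps-\nabla v\|^2$. By \eqref{e.poinc}, $D=0$ means that the three quantities in \eqref{e.conv} vanish in the limit.

The next lemma is the consistency estimate. Its error term is linear in $D$.

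\begin{lemma}\label{l.cons}
Let the states above satisfy (D1) and (D3) at times $t_\eps\to t$, with $t$ in a bounded interval. Assume either that $D=0$, or that the setting and the states are symmetric and $\lambda$ is small. Then
\[
t^2G(\ell)\le1+CD .
\]
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be a fixed smooth radial function of $\zeta$, equal to $1$ in $B_{r_0}$ and supported in $B_{2r_0}$. We write $u:=u_\ell$ and $\A:=\A_\phi$.

{\bf Step 1: the first variation.} The terms of \eqref{e.dF} which do not contain the displacement are
\[
\int\partial_1\phi\di\mu_\eps'-\int\partial_1\phi\di(\mu_\eps-\mu_\eps')-2\eps\int_\Om\partial_2\phi\,\partial_1z_\eps\,\partial_2z_\eps\di x .
\]
By \eqref{e.liminf}, the measures $\mu$ and $\mu'$ differ from $\HH\res\Gamma_\ell$ by at most $CD$ in total variation. Hence the first integral tends to $\int_0^\ell\partial_1\phi\di x_1+O(D)=1+O(D)$, and the second to $O(D)$. The last term is asymptotically bounded by $\int|\partial_2\phi|\di\mu$, which is $O(D)$ because $\partial_2\phi=0$ on the axis.

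The elastic term of \eqref{e.dF} is asymptotically $t^2\int_\Om\A\nabla v\cdot\nabla v\di x+O(D)$. We expand $v=u+w$ and use \eqref{e.G} and (D3), which gives
\begin{equation}\label{e.first}
0\le1-t^2G(\ell)+2t^2\int_\Om\A\nabla u\cdot\nabla w\di x+CD .
\end{equation}
This settles the case $D=0$. It remains to show that, in the symmetric case, the integral is $O(D)$.

{\bf Step 2: the adjoint problem.} Let $\omega\in H^1(\Om_\ell)$, with $\omega=0$ on $\partial_D\Om$, solve
\[
\int_\Om(\nabla\omega+\A\nabla u)\cdot\nabla\varphi\di x=0\qquad\text{for all }\varphi\in H^1(\Om_\ell)\text{ with }\varphi=0\text{ on }\partial_D\Om .
\]
The field $\A\nabla u$ is supported in $\overline B_{2r_0}\setminus B_{r_0}$ and is smooth up to the two sides of the crack. Thus $\omega$ is odd, is $C^1$ up to the boundary away from the tip by (R), and has an expansion of the form \eqref{e.exp} in $B_{r_0}$. It follows that $\nabla\omega+\A\nabla u$ is an equilibrated stress, and \eqref{e.lin} gives
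\begin{equation}\label{e.adj}
\int_\Om\A\nabla u\cdot\nabla w\di x=-\int_\Om\nabla\omega\cdot\nabla w\di x+O(D).
\end{equation}

Let $q(x_1):=\omega(x_1,0^+)/u(x_1,0^+)$ for $x_1\in[0,\ell)$. Near $x_1=\ell$ this is the quotient of the two holomorphic factors in the expansions, so by \eqref{e.open} it is Lipschitz on $[0,\ell]$. We extend $q$ by constants and regard it as a function on $\Om$. The function $\omega-qu$ has zero trace on both sides of $\Gamma_\ell$, hence it belongs to $H^1(\Om)$. Therefore $\omega-qu+qu_\eps$ belongs to $H^1(\Om)$ and vanishes on $\partial_D\Om$. By (D1),
\[
\int_\Om h_\eps(z_\eps)\nabla u_\eps\cdot\big(\nabla(\omega-qu)+u_\eps\nabla q+q\nabla u_\eps\big)\di x=0 .
\]
We have $h_\eps(z_\eps)\nabla u_\eps\rightharpoonup\nabla v$ and $u_\eps\to v$ in $L^2$. In the last term the lack of strong convergence produces an error $O(D)$. In the limit,
\begin{equation}\label{e.outer}
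\int_\Om\nabla v\cdot\nabla\omega\di x+\int_\Om\nabla v\cdot\nabla(qw)\di x=O(D).
\end{equation}
The function $qw$ is a $\lambda$-perturbation, and $\|\nabla(qw)\|^2\le CD$ by \eqref{e.poinc}. Writing $\nabla v=\nabla u+\nabla w$ and using \eqref{e.lin}, we see that the second integral in \eqref{e.outer} is $O(D)$. The first one equals $\int_\Om\nabla w\cdot\nabla\omega\di x$, because $\int_\Om\nabla u\cdot\nabla\omega\di x=0$. Together with \eqref{e.first} and \eqref{e.adj}, this concludes the proof.
\end{proof}

We now collect what we know about limit states near a straight crack which is almost critical.

\begin{proposition}\label{p.local}
In the symmetric setting, let $\ell_2\in[\ell_0,\ell_1)$. There exist $\gamma,c,C>0$ and, for every sufficiently small $\theta>0$, a number $d>0$ with the following property. Let $\bar\ell\in[\ell_0,\ell_2]$ and $t>0$ satisfy $|t^2G(\bar\ell)-1|\le\gamma$. Let a symmetric limit state satisfy
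\begin{equation}\label{e.near}
\|v-u_{\bar\ell}\|\le d,\qquad t^2\bar E+\bar S\le F(t,\bar\ell)+d .
\end{equation}
Let $\ell$ be optimal for $K$, and set $Y:=t^2\bar E+\bar S-F(t,\ell)$. Then
\begin{itemize}
\item[$(a)$] $\ell\in I$ and $\lambda+|\ell-\bar\ell|+|\bar E-E(\bar\ell)|\le\theta$;
\item[$(b)$] $Y\ge cD$ and $\bar E\le E(\ell)+CY$;
\item[$(c)$] $t^2G(\ell)\le1+CY$, if the approximating states satisfy (D1) and (D3) at times converging to $t$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\gamma\le\frac12$ the time $t$ lies in a compact subset of $(0,\infty)$. Consider a sequence of limit states satisfying \eqref{e.near} with $d_n\to0$, $t_n\to t$ and $\bar\ell_n\to\bar\ell$. Then $v_n\to u_{\bar\ell}$ in $L^2$, and $\liminf_n\|\nabla v_n\|^2\ge E(\bar\ell)$ by lower semicontinuity. By \eqref{e.open} we can apply Lemma \ref{l.slice} with $\Sigma=\Gamma_{\bar\ell}$. Combined with the upper bound in \eqref{e.near}, these facts give $\bar E_n\to E(\bar\ell)$ and $\HH(K_n\triangle\Gamma_{\bar\ell})\to0$. This proves $(a)$, because $\lambda\le\HH(K\triangle\Gamma_{\bar\ell})$ and $|\ell-\bar\ell|\le2\HH(K\triangle\Gamma_{\bar\ell})$.

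For small $\theta$ we have $|t^2G(\ell)-1|\le2\gamma$ and $\lambda\le\lambda_0$. We write
\[
Y=t^2\RR+\big(1-t^2G(\ell)\big)\big(\HH(K)-\ell\big)+t^2\big(\bar E-\|\nabla v\|^2\big)+\big(\bar S-\HH(K)\big).
\]
The second term is at least $-2\gamma\lambda$. If $\gamma$ is small, Theorem \ref{t.stab}$(b)$ gives $Y\ge cD$. Since $\bar S\ge\ell-\lambda$, we also have $t^2\bar E\le t^2E(\ell)+Y+\lambda$, which completes $(b)$. Finally, $(c)$ follows from $(b)$ and Lemma \ref{l.cons}.
\end{proof}

\subsection{Initiation}

\begin{proof}[Proof of Theorem \ref{t.init}]
We first observe that
\begin{equation}\label{e.rest}
\text{a limit state with $\bar S\le\ell_0$ and $\bar E\le E(\ell_0)$ has $D=0$ for $\ell=\ell_0$.}
\end{equation}
Indeed, in this case $K=\Gamma_{\ell_0}$ by \eqref{e.liminf}. So $v$ is a competitor for $E(\ell_0)$, and $v=u_{\ell_0}$.

Let $T<T_c$, and fix $\beta$ with $T^2G(\ell_0)<\beta<1$. By Theorem \ref{t.stab}$(a)$ there is $m_0>0$ such that every limit state with $\bar S=\ell_0+m$ and $m\le m_0$ satisfies
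\begin{equation}\label{e.barrier}
T^2\big(E(\ell_0)-\bar E\big)\le\beta m .
\end{equation}
By \eqref{e.data}, \eqref{e.upper} and \eqref{e.work}, uniformly for $0<t_i\le T$,
\[
\F_\eps(t_i,y_{i-1})\le t_i^2E(\ell_0)+\ell_0+o(1).
\]

Fix $m\in(0,m_0]$. We claim that, for large $k$, none of the sublevel sets in (D2) with $t_i\le T$ contains a state with $\S_\eps=\ell_0+m$. Otherwise we would have a sequence of such states with $t_i^2(E(\ell_0)-\E_\eps)\ge m-o(1)$. Their elastic energies would be bounded, and their limit state would violate \eqref{e.barrier}.

By connectedness and induction on $i$, it follows that $\S_\eps(z_i)<\ell_0+m$ for all $t_i\le T$. Since $m$ is arbitrary and \eqref{e.upper} holds, \eqref{e.rest} applies to every limit state of a sequence of nodes in $[0,T]$. This proves $(a)$.

If $(b)$ were false, there would be nodes $t_i\to t>T_c$ with $\limsup\S_\eps(z_i)\le\ell_0$. By \eqref{e.upper} and \eqref{e.rest}, their limit state has $D=0$. Then Lemma \ref{l.cons} gives $t^2G(\ell_0)\le1$, a contradiction.
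\end{proof}

\subsection{Propagation}

\begin{proof}[Proof of Theorem \ref{t.prop}$(a)$]
By Theorem \ref{t.init} we may assume $T_c\le T<T_*$. We choose $\ell_2:=\ell_G(T)$ and $\ell_1\in(\ell_2,\ell_*)$. Then $\partial_\ell F(t,\ell)=1-t^2G(\ell)$ is strictly increasing on $I$ for $t>0$, and $\ell_G(t)$ is the unique minimizer of $F(t,\cdot)$ in $I$ for $t\le T$. Let $\hat E(t):=E(\ell_G(t))$, extended by $E(\ell_0)$ for $t<0$. This function is continuous and non-increasing, and by minimality
\[
\frac{\mathrm d}{\mathrm dt}F(t,\ell_G(t))=2t\hat E(t).
\]
We define the excess $X(t,y):=\F_\eps(t,y)-F(t,\ell_G(t))$. By \eqref{e.work},
\begin{equation}\label{e.X}
X(t_i,y_i)\le X(t_i,y_{i-1})=X(t_{i-1},y_{i-1})+\int_{t_{i-1}}^{t_i}2t\,\big(\E_\eps(y_{i-1})-\hat E(t)\big)\di t .
\end{equation}
We fix $\theta$, $\gamma$ and $d$ as in Proposition \ref{p.local}, and $T_1\in(0,T_c)$ with $1-T_1^2G(\ell_0)\le\gamma$. The proposition then applies with $\bar\ell=\ell_G(t)$ for every $t\in[T_1,T]$.

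{\bf Step 1: estimates for limit states.} Consider a symmetric limit state which satisfies \eqref{e.near} with $t\in[T_1,T]$ and $\bar\ell=\ell_G(t)$. Its excess is
\begin{equation}\label{e.XY}
X:=t^2\bar E+\bar S-F(t,\ell_G(t))=Y+\big[F(t,\ell)-F(t,\ell_G(t))\big],
\end{equation}
and both terms are non-negative. If $X$ is small, then $D$ and $|\ell-\ell_G(t)|$ are small, uniformly in $t$. By \eqref{e.poinc} there is $d'\in(0,d)$ such that $X\le d'$ implies $\|v-u_{\ell_G(t)}\|\le d/3$.

If the approximating states are nodes of the evolutions, Proposition \ref{p.local}$(c)$ gives $t^2G(\ell)\le1+CX$. Hence $(t-C_1X)_+^2\,G(\ell)\le1$ for a suitable constant $C_1$. By \eqref{e.lG}, this implies $\ell\ge\ell_G((t-C_1X)_+)$. By Proposition \ref{p.local}$(b)$, enlarging $C_1$ if necessary,
\[
\bar E\le\hat E(t-C_1X)+C_1X .
\]

{\bf Step 2: estimates for small $\eps$.} Arguing by contradiction and passing to a limit state, we transfer these two facts to the phase field model. Let $k$ be large and $t\in[T_1,T]$. Every symmetric state $y=(u,z)$ satisfies
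\begin{equation}\label{e.trap}
X(t,y)\le d'\ \text{ and }\ \|u-u_{\ell_G(t)}\|\le d\qquad\Longrightarrow\qquad\|u-u_{\ell_G(t)}\|\le d/2 .
\end{equation}
If $t=t_i$ and $y=y_i$ satisfy the hypotheses of \eqref{e.trap}, and $X_i:=X(t_i,y_i)_+$, then
\begin{equation}\label{e.power}
\E_\eps(y_i)\le\hat E(t_i-C_1X_i)+C_1X_i+o(1),
\end{equation}
where $o(1)\to0$ as $k\to\infty$, uniformly in $i$.

{\bf Step 3: continuation.} We show that there is $\Delta>0$ with the following property: if the convergence holds on $[0,s]$, with $s\in(T_1,T)$, then it holds on $[0,s']$, where $s':=\min\{s+\Delta,T\}$. Since the convergence holds on $[0,s]$ for all $s<T_c$, this will conclude the proof.

At the last node not exceeding $s$ the excess tends to $0$. By \eqref{e.X} and \eqref{e.upper},
\[
X(t_i,y_{i-1})\le C_2\Delta+o(1)\qquad\text{for }s<t_i\le s',
\]
with $C_2:=2TE(\ell_0)$. We require $C_2\Delta<d'$. Assume that $\|u_{i-1}-u_{\ell_G(t_{i-1})}\|\le d/2$, which is true at the first of these steps. For large $k$ we then have $\|u_{i-1}-u_{\ell_G(t_i)}\|<d$. By \eqref{e.trap}, the symmetric sublevel set in (D2) contains no state with $\|u-u_{\ell_G(t_i)}\|=d$. By connectedness $\|u_i-u_{\ell_G(t_i)}\|<d$, and \eqref{e.trap} improves the bound to $d/2$. By induction, all the nodes up to $s'$ satisfy this bound, and therefore \eqref{e.power}.

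Let $\bar X:=\limsup_k\max_{s<t_i\le s'}X_i\le C_2\Delta$, and let $a:=C_1\bar X$. We insert \eqref{e.power} in \eqref{e.X}, sum over $i$ and let $k\to\infty$. Since $\hat E$ is continuous and non-increasing,
\begin{align*}
\bar X&\le2T\int_s^{s'}\big(\hat E(t-a)-\hat E(t)+a\big)\di t=2T\Big(\int_{s-a}^s\hat E\di t-\int_{s'-a}^{s'}\hat E\di t+a(s'-s)\Big)\\
&\le2TC_1\Big(\hat E(s-C_1C_2\Delta)-\hat E(s')+\Delta\Big)\bar X .
\end{align*}
By the uniform continuity of $\hat E$ we can choose $\Delta$, independently of $s$, so that the factor in front of $\bar X$ is less than $1$. Thus $\bar X=0$. By \eqref{e.XY}, every limit state of nodes in $(s,s']$ has $\ell=\ell_G(t)$ and $D=0$. This is the convergence on $[0,s']$.
\end{proof}

\subsection{The first jump}

\begin{proof}[Proof of Theorem \ref{t.prop}$(b)$]
We choose $\ell_2:=\ell_*$, and $\ell_1>\ell_*$ such that $G$ is non-decreasing on $[\ell_*,\ell_1]$. Then $G\ge G(\ell_*)=T_*^{-2}$ on $I$. Let $C$ be the constant of Proposition \ref{p.local}. We fix a small $\theta$ with $2C\theta<\min\{1,G(\ell_*)\}$, and take the corresponding $d$.

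Suppose that, for some $\beta>0$ and along a subsequence, $\|u_i-u_{\ell_*}\|\le d$ whenever $|t_i-T_*|\le\beta$. We are free to decrease $\beta$. By part $(a)$, \eqref{e.work} and \eqref{e.upper}, the energy at these nodes is at most $F(t_i,\ell_*)+C'\beta+o(1)$. For small $\beta$, Proposition \ref{p.local} therefore applies to their limit states, with $\bar\ell=\ell_*$. In particular $\E_\eps(y_i)\le E(\ell_*)+\theta+o(1)$, uniformly over these nodes.

Let $t:=T_*+\beta$ and $\Lambda:=t^2-T_*^2$, and consider a limit state of the last nodes not exceeding $t$. We sum \eqref{e.work} from a time $s<T_*$ up to $t$, use part $(a)$ at time $s$, and let $s\uparrow T_*$. This gives
\begin{equation}\label{e.j1}
Y\le F(t,\ell_*)-F(t,\ell)+\theta\Lambda=\int_{\ell_*}^{\ell}\big(t^2G(l)-1\big)\di l+\theta\Lambda .
\end{equation}
On the other hand, by Proposition \ref{p.local}$(c)$,
\begin{equation}\label{e.j2}
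CY\ge t^2G(\ell)-1\ge\Lambda\,G(\ell_*).
\end{equation}
The integral in \eqref{e.j1} is non-positive if $\ell\le\ell_*$. If $\ell>\ell_*$, it is at most $\theta(t^2G(\ell)-1)\le C\theta Y\le Y/2$. In both cases $Y\le2\theta\Lambda$, which contradicts \eqref{e.j2} by the choice of $\theta$.
\end{proof}

\appendix

\section{Comparison with global minimization}

In the symmetric setting, assume that $\ell_*<L$ and that $G$ is not constant. Then $G>G(\ell_*)$ in a right neighborhood of $\ell_*$, and for $\ell$ in this neighborhood
\[
F(T_*,\ell)-F(T_*,\ell_*)=\int_{\ell_*}^\ell\big(1-T_*^2G(l)\big)\di l<0 .
\]
By continuity, $F(t,\ell)<F(t,\ell_G(t))$ for all $t$ in a left neighborhood of $T_*$. At these times Griffith's evolution violates the global stability condition of Francfort and Marigo \cite{FM}, which is satisfied by the limits of globally minimizing phase field evolutions \cite{Gia}. By Theorem \ref{t.prop}, the staggered scheme follows $\ell_G$ all the way to $T_*$. Thus its sharp crack limit is not the one given by global minimization: the algorithm follows Griffith's criterion also when a longer crack would have lower energy.

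\end{document}
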